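\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Bounding the normalized volume of cones with topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
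\newcommand{\bst}{b_{\mathrm{st}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\divi}{div}

\begin{document}

\begin{abstract}
He, Seong, and Yau, and later Moraga and S\"u{\ss}, proposed lower bounds for the normalized volume of a toric singularity in terms of the topology of a resolution. We determine the form that such a bound takes beyond toric geometry. Let $X$ be a $d$-dimensional Gorenstein log terminal singularity with a good $\CC^*$-action, which is isolated, or K-semistable, or three-dimensional. If $X$ has a crepant resolution with total Betti number $b$, then its normalized volume is at least $c_d/b^{d-1}$. The exponent is optimal in every dimension. For isolated cones no crepant resolution is needed: the bound holds with a stringy Betti number. As a consequence, the volume of a simply connected Sasaki-Einstein manifold, the length of its shortest closed Reeb orbit, and the inverse stringy Betti number of its cone are polynomially equivalent.
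\end{abstract}

\maketitle

\section{Introduction}

The normalized volume~\cite{Li18,LLX20} measures how far a log terminal singularity is from being smooth. Lower bounds for it are of particular interest, as they are the input of the boundedness theorems of local K-stability.

In~\cite{MS21}, Moraga and S\"u{\ss} studied three problems about this invariant in the toric setting. Two of them have since been treated for arbitrary singularities. Xu and Zhuang proved the boundedness of K-semistable cones whose volume is bounded from below~\cite{XZ24}, and the preprint~\cite{OAI26a} shows that the ordinary double point has the largest volume among singular points.

The third problem goes back to He, Seong, and Yau~\cite{HSY18}. It asks for bounds on the volume in terms of the topology of a resolution. For a $d$-dimensional Gorenstein toric singularity $X$ with a toric resolution $\widetilde X$, the inequality proposed in~\cite{MS21} is
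\begin{equation}\label{eq:toric}
\nvol(X)\geq \frac{d^d}{\chi(\widetilde X)}.
\end{equation}
It is shown there that~\eqref{eq:toric} follows from the non-symmetric Mahler conjecture, for which we refer to the recent preprints~\cite{CLXX26,OAI26b}. This route depends on the polytope of $X$, and I am not aware of a comparable bound for singularities with a small torus of symmetries.

Our first result is such a bound. It requires only a one-dimensional torus. By a \emph{cone singularity} we mean a normal singularity with a good $\CC^*$-action, and $b(\cdot)$ denotes the sum of the Betti numbers.

\begin{introthm}\label{introthm:crepant}
For every $d\geq 2$ there is a constant $c_d>0$ with the following property. Let $X$ be a $d$-dimensional Gorenstein log terminal cone singularity with a crepant resolution $\widetilde X$. Assume that $X$ is isolated, or that $X$ is K-semistable, or that $d=3$. Then
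\[
\nvol(X)\geq \frac{c_d}{b(\widetilde X)^{d-1}}.
\]
In no dimension can the exponent $d-1$ be lowered.
\end{introthm}

Thus the linear behaviour in~\eqref{eq:toric} does not persist outside the toric case, and neither does the role of the Euler characteristic. Example~\ref{ex:sharp} gives threefolds with $\chi(\widetilde X)=9$ and arbitrarily small volume.

The K-semistable case allows non-isolated singularities. It contains all Gorenstein toric singularities and, by~\cite[Theorem 1.2]{XZ26}, all conical symplectic singularities.

\begin{introcor}\label{introcor:symplectic}
Let $X$ be a $d$-dimensional conical symplectic singularity with a symplectic resolution $\widetilde X$. Then $\nvol(X)\geq c_d/\chi(\widetilde X)^{d-1}$.
\end{introcor}

Many singularities have no crepant resolution. For those we use the \emph{stringy Betti number} $\bst(X)$, which is the value of Batyrev's stringy $E$-function at $(-1,-1)$. It can be read off from any log resolution, and it equals $b(\widetilde X)$ when a crepant resolution exists.

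\begin{introthm}\label{introthm:stringy}
For every $d\geq2$ there are constants $c_d,C_d>0$ such that each $d$-dimensional isolated Gorenstein log terminal cone singularity $X$ satisfies $\bst(X)>0$ and
\[
\nvol(X)\geq \frac{c_d}{\bst(X)^{d-1}}.
\]
If $X$ is also K-semistable, then $\nvol(X)\leq C_d\,\bst(X)^{-1/(4d^2)}$.
\end{introthm}

The volume and the topology are linked through the orbits of the action. Let $A$ be the weight of the volume form of $X$, and let $m$ be the largest order of a stabilizer away from the vertex. Up to a constant, $A/m$ is the length of the shortest closed Reeb orbit on the link. So the next statement is a systolic inequality. It makes no stability assumption.

\begin{introthm}\label{introthm:systole}
Let $X$ be a $d$-dimensional isolated Gorenstein log terminal cone singularity, $d\geq2$. For every effective good $\CC^*$-action on $X$, we have
\[
c_d\left(\frac{A}{m}\right)^{d-1}\leq\nvol(X)\leq d^d\,\frac{A}{m}.
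\]
\end{introthm}

\begin{introcor}\label{introcor:SE}
Let $M$ be a compact simply connected Sasaki-Einstein manifold of dimension $2d-1$ with cone $X$. Let $\ell(M)$ be the length of its shortest closed Reeb orbit. Then
\[
c_d\,\ell(M)^{d-1}\leq \vol(M)\leq C_d\,\ell(M)
\]
and
\[
c_d\,\bst(X)^{-(d-1)}\leq \vol(M)\leq C_d\,\bst(X)^{-1/(4d^2)}.
\]
\end{introcor}

The proof of the lower bounds has three steps. First, the coordinate ring of $X$ is generated in degrees at most $C_d\,m$. A bound in terms of the least common multiple of the stabilizer orders would be far too weak for our purpose, and we obtain the linear bound by feeding the theorem of Angehrn--Siu and Koll\'ar~\cite{AS95,Kol97} back into its own hypothesis. Second, generators of small degree have Jacobians of small degree. This controls the volume of \emph{every} valuation, by a refinement of an inequality of de~Fernex and Musta\c{t}\u{a}~\cite{dFM15} together with Birkar's complements~\cite{Bir19}. Third, counting weights at the fixed points of a resolution gives $m\leq A\cdot\bst(X)$.

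Singularities without a good $\CC^*$-action remain outside the scope of these results, as do non-isolated K-unstable cones of dimension at least four. The constant $c_d$ is not explicit, since it involves the index of complements. We do not claim that the exponent $1/(4d^2)$ is optimal.

Section~\ref{sec:prel} fixes the notation and states the results that we quote. Section~\ref{sec:degree} contains the bound for the generators, and Section~\ref{sec:systole} contains the proof of Theorem~\ref{introthm:systole}. The remaining statements are proved in Section~\ref{sec:top}.

\section{Preliminaries}\label{sec:prel}

Here we collect what we need about cones, normalized volume, and stringy invariants. We work over $\CC$, and resolutions are projective. The symbols $c_d$ and $C_d$ denote positive constants which depend only on $d$ and may change from line to line.

\begin{definition}
A \emph{cone singularity} is a variety $X=\Spec R$, where $R=\bigoplus_{j\geq0}R_j$ is a finitely generated normal graded domain with $R_0=\CC$, and the corresponding $\CC^*$-action is effective. We write $x$ for the vertex, $\fm$ for its ideal, and $X^\circ=X\setminus\{x\}$. We let $m$ be the largest order of the stabilizer of a point of $X^\circ$.
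\end{definition}

From now on, $X$ is a Gorenstein log terminal cone singularity of dimension $d\geq2$. Its canonical module is freely generated by a homogeneous form $\omega$, whose degree we call $A$.

\begin{definition}
Let $v$ be a valuation centered at $x$, with log discrepancy $a_X(v)$ and valuation ideals $\fa_k(v)=\{f\mid v(f)\geq k\}$. Set
\[
\vol_X(v)=\lim_{k\to\infty}\frac{\dim R/\fa_k(v)}{k^d/d!},\qquad \nvol(v)=a_X(v)^d\vol_X(v).
\]
The \emph{normalized volume} $\nvol(X)$ is the infimum of $\nvol(v)$ over those $v$ with $a_X(v)<\infty$.
\end{definition}

It suffices to take the infimum over divisorial valuations, and $\nvol(X)\leq d^d$; see~\cite{LX20,LLX20}. The grading defines a divisorial valuation $\wt$, which sends a function to the lowest degree occurring in it.

\begin{definition}
We call $X$ \emph{K-semistable} if $\nvol(X)=\nvol(\wt_\xi)$ for a Reeb vector $\xi$ of some good torus action on $X$. By~\cite{LX18}, this agrees with the notion of~\cite{CS18}.
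\end{definition}

The function $\xi\mapsto\nvol(\wt_\xi)$ is continuous and invariant under scaling. So for K-semistable $X$ we have
\begin{equation}\label{eq:kss}
\nvol(X)=\inf\nvol(\wt),
\end{equation}
where the infimum runs over all gradings of $R$ with vertex $x$. This is the only property of K-semistable cones that we use.

The following compactification of $X^\circ$ is standard; see~\cite{Kol04}.

\begin{remark}\label{rem:P}
Let $\CC^*$ act on $X^\circ\times\PP^1$ by $t\cdot(y,u)=(ty,t^{-1}u)$, and let $P$ be the quotient. It is a normal projective variety with a morphism to $S=\Proj R$. The map $(y,u)\mapsto uy$ identifies $X^\circ$ with the complement in $P$ of the disjoint divisors $E=\{u=0\}$ and $H=\{u=\infty\}$. It extends to a projective birational morphism from $W=P\setminus H$ to $X$, which contracts $E$ to $x$.

Let $y\in X^\circ$ have stabilizer $G$, and let $U$ be a slice to the orbit at $y$. Then $X^\circ$ is \'etale locally $U\times\CC^*$, and $P$ is \'etale locally $(U\times\PP^1)/G$. We refer to $U\times\PP^1$ as a \emph{chart}. The group $G$ acts on the chart freely in codimension one, and $f\in R_j$ pulls back to $u^jf|_U$. This gives the following facts.
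\begin{enumerate}
\item The variety $P$ is log terminal and $(W,E)$ is plt. The divisors $E$ and $H$ are $\QQ$-Cartier, of index at most $m$ at each point.
\item We have $H^0(P,\OO(kH-E))=R_1\oplus\dots\oplus R_k$.
\item We have $K_P=\divi(\omega)=(A-1)E-(A+1)H$. In particular, $\wt=\operatorname{ord}_E$ has log discrepancy $A>0$.
\item The divisor $H-E$ is $\QQ$-linearly equivalent to the pullback of an ample $\QQ$-divisor on $S$. The divisor $H$ is nef, and it is ample over $S$. Hence $\lambda H+\epsilon(H-E)$ is ample for $\lambda,\epsilon>0$.
\end{enumerate}
\end{remark}

Next we turn to topological invariants. For a variety $V$, let $e(V)\in\mathbb{Z}[p,q]$ be the Hodge--Deligne polynomial of its cohomology with compact supports. Let $\beta(V)$ be the value of $e(V)$ at $p=q=-1$. The invariant $\beta$ is additive and multiplicative, with $\beta(\CC)=1$ and $\beta(\CC^*)=0$. If each $H^k_c(V)$ is pure of weight $k$, then $\beta(V)=\sum_k\dim H_c^k(V)$. In particular, $\beta(V)=b(V)$ when $V$ is projective with quotient singularities.

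\begin{definition}
Let $Y\to X$ be a log resolution, with exceptional divisors $E_i$ of log discrepancy $a_i$. Write $E_J=\bigcap_{i\in J}E_i$ and $E_\emptyset=Y$. The \emph{stringy Betti number} of $X$ is
\begin{equation}\label{eq:bst}
\bst(X)=\sum_J \kappa_J\,\beta(E_J),\qquad \kappa_J=\prod_{i\in J}\left(\frac1{a_i}-1\right).
\end{equation}
\end{definition}

This is the value at $(-1,-1)$ of the stringy $E$-function. By~\cite{Bat98}, it does not depend on $Y$, and it equals $\beta(\widetilde X)$ for a crepant resolution $\widetilde X$. The smooth variety $\widetilde X$ has the same cohomology as its projective fibre over $x$, so this cohomology is pure. Therefore
\begin{equation}\label{eq:bst-crepant}
\bst(X)=b(\widetilde X).
\end{equation}

\begin{remark}
Suppose that $X$ is isolated and that $Y\to X$ is an isomorphism over $X^\circ$, with $\bigcup E_i$ as the fibre over $x$. Since $\beta(X^\circ)=0$, inclusion and exclusion give
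\[
\bst(X)=\sum_{J\neq\emptyset}\bigl(\kappa_J-(-1)^{|J|}\bigr)\,b(E_J)\leq\sum_{J\neq\emptyset}b(E_J),
\]
where we used $a_i\geq1$. So Theorem~\ref{introthm:stringy} also bounds the volume from below by the ordinary Betti numbers of the strata of any such resolution.
\end{remark}

We close the section with three known theorems. The first one is Koll\'ar's form of the method of Angehrn and Siu. Throughout, we put $\gamma=\binom{d+1}{2}$.

\begin{theorem}[{\cite[Theorem 6.4]{Kol97}}]\label{thm:ASK}
Let $V$ be a $d$-dimensional projective log terminal variety, $L$ an ample $\QQ$-divisor, and $y\in V$ a point. Assume that $L^k\cdot Z>\gamma^k$ for every subvariety $Z\ni y$ of dimension $k\geq1$. Then there is an effective $\QQ$-Cartier $\QQ$-divisor $D\equiv L$ such that $y$ is an isolated point of the non-klt locus of $(V,D)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Bir19}}]\label{thm:Birkar}
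There is a positive integer $N_d$ with the following property. Let $(V,B)$ be a $d$-dimensional log canonical pair with $B$ reduced. Let $V\to Z$ be a contraction with $\dim Z>0$, such that $V$ is of Fano type over $Z$ and $-(K_V+B)$ is nef over $Z$. Then over a neighborhood of any point of $Z$ there is $B^+\geq B$ such that $(V,B^+)$ is log canonical and $N_d(K_V+B^+)\sim0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{dFEM04}}]\label{thm:dFEM}
Let $\fa$ be an ideal in $\OO=\OO_{\CC^n,0}$ which is primary to the maximal ideal. Then
$\dim\OO/\fa\geq n^n/(n!\,\lct(\fa)^n)$.
\end{theorem}

\section{Proof of the degree bound}\label{sec:degree}

The aim of this section is to bound the degrees of the generators of $R$ linearly in $m$. For canonical rings of stacky curves, a bound of this shape is due to Voight and Zureick-Brown~\cite{VZB22}. Estimating an unknown degree in terms of itself is a familiar device in the study of effective birationality, as in~\cite{Bir19}.

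Let $\tau$ be the least integer such that the elements of $R_1,\dots,R_\tau$ have no common zero on $X^\circ$. Then $R$ is finite over the subalgebra $R'$ which they generate. A homogeneous function that is nonzero at a point with stabilizer of order $m$ has degree divisible by $m$. Hence $\tau\geq m$.

\begin{lemma}\label{lem:degree}
Let $Z\subset P$ be a subvariety of dimension $k\geq1$ which meets $X^\circ$. Then
\[
H^k\cdot Z\geq\frac1{m\,\tau^{k-1}}.
\]
\end{lemma}

\begin{proof}
Let $k=1$. The curve $Z$ is not contained in $H$. It meets $H$, for otherwise its image in the affine variety $X$ would be a complete curve. As $H$ has index at most $m$ at a point of intersection, $H\cdot Z\geq1/m$.

Let $k\geq2$. Since $R$ is finite over $R'$, some $f\in R_j$ with $j\leq\tau$ is non-constant on $Z\cap X^\circ$. Choose $z\in Z\cap X^\circ$ and set
\[
\Gamma=\divi(f-f(z))+\tau H.
\]
This is an effective $\QQ$-Cartier divisor which does not contain $Z$. It passes through $z$ and is Cartier there. So the effective $\QQ$-cycle $\Gamma\cdot Z$ has a component $Z'\ni z$ with coefficient at least $1$. As $H$ is nef,
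\[
\tau\,H^k\cdot Z=H^{k-1}\cdot\Gamma\cdot Z\geq H^{k-1}\cdot Z',
\]
and we conclude by induction on $k$.
\end{proof}

Note that $\tau$ appears with the exponent $k-1$, rather than $k$. This gain drives the next proof.

\begin{proposition}\label{prop:tau}
We have $\tau\leq\gamma^d m$.
\end{proposition}

\begin{proof}
Put $\sigma=(m\tau^{d-1})^{1/d}$ and $r=\lfloor\gamma\sigma\rfloor$. Since $m\leq\tau$, we have $m\tau^{k-1}\leq\sigma^k$ for $1\leq k\leq d$. Choose rational numbers $\lambda$ and $\epsilon$ with $\gamma\sigma<\lambda<r+1$ and $0<\epsilon<A$. The divisor $L=\lambda H+\epsilon(H-E)$ is ample.

Fix $y\in X^\circ$. By Lemma~\ref{lem:degree}, every subvariety $Z\ni y$ of dimension $k\geq1$ satisfies
\[
L^k\cdot Z\geq\lambda^k\,H^k\cdot Z\geq(\lambda/\sigma)^k>\gamma^k.
\]
Theorem~\ref{thm:ASK} yields $D\equiv L$ such that $y$ is an isolated non-klt point of $(P,D)$. For the Weil divisor $Q=rH-E$, the class
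\[
Q-K_P-D\equiv(r+1-\lambda)H+(A-\epsilon)(H-E)
\]
is ample. Take a log resolution $\mu\colon P'\to P$ of $(P,D+E+H)$, and set
\[
\mathcal{F}=\mu_*\OO_{P'}\bigl(K_{P'}+\lceil\mu^*(Q-K_P-D)\rceil\bigr)\subset\OO_P(Q).
\]
Kawamata--Viehweg vanishing gives $H^1(P,\mathcal{F})=0$. On $X^\circ$ the sheaf $\mathcal{F}$ is the multiplier ideal of $D$, so $y$ is an isolated point of the support of $\OO_P(Q)/\mathcal{F}$. It follows that some element of $H^0(P,\OO(Q))=R_1\oplus\dots\oplus R_r$ is nonzero at $y$.

As $y$ was arbitrary, $\tau\leq r\leq\gamma\sigma$. Taking $d$-th powers gives $\tau^d\leq\gamma^dm\tau^{d-1}$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:generators}
The ring $R$ is generated in degrees at most $d\gamma^dm$.
\end{proposition}

\begin{proof}
Let $I$ be the $\fm$-primary ideal generated by $R_1,\dots,R_\tau$, and let $f\in R_j$ with $j>d\tau$. There is an equation $f^n+g_1f^{n-1}+\dots+g_n=0$ with $g_i\in R'$ homogeneous of degree $ij$. A monomial of degree $ij$ in the generators of $R'$ has at least $id$ factors, so $g_i\in I^{id}$. Thus $f$ is integral over $I^d$.

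Since $X$ has rational singularities, the Brian\c{c}on--Skoda theorem of Lipman and Teissier~\cite{LT81} applies. It states that the integral closure of $I^d$ is contained in $I$. Hence $f\in I$, and $f$ is a sum of products of elements of lower degree. So $R$ is generated in degrees at most $d\tau$, and we apply Proposition~\ref{prop:tau}.
\end{proof}

\section{Singularities with long orbits}\label{sec:systole}

We now convert the degree bound into a bound for the volume. For $f_1,\dots,f_d\in R$, define $\Jac(f_1,\dots,f_d)\in R$ by
\[
df_1\wedge\dots\wedge df_d=\Jac(f_1,\dots,f_d)\cdot\omega.
\]
These functions generate the \emph{Nash ideal} $\fn$, which is trivial on the smooth locus of $X$. By the chain rule, it is enough to let the $f_i$ run through a set of generators of $R$.

The number $a_X(v)+v(\fn)$ is the Mather log discrepancy of $v$. De~Fernex and Musta\c{t}\u{a}~\cite{dFM15} showed that it bounds the volume from below, with the exponent $d$. The following variant has the exponent $d-1$. On a smooth germ it is a form of Li's properness estimate~\cite{Li18}.

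\begin{lemma}\label{lem:mather}
Every divisorial valuation $v$ centered at $x$ satisfies
\[
\vol_X(v)\geq\frac{(d-1)^{d-1}}{v(\fm)\,\bigl(a_X(v)+v(\fn)\bigr)^{d-1}}.
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_d$ be general linear combinations of a finite set of generators of $R$ lying in $\fm$. Then $v(f_1)=v(\fm)$, and the Cauchy--Binet formula shows that $v(\Jac(f_1,\dots,f_d))=v(\fn)$. In particular, $(f_1,\dots,f_d)\colon X\to\CC^d$ is generically finite. The restriction $w$ of $v$ to $\OO=\CC[f_1,\dots,f_d]$ is a divisorial valuation centered at the origin. By the ramification formula, its log discrepancy is
\[
a:=a_{\CC^d}(w)=a_X(v)+v(\fn).
\]
Write $\fa_k=\fa_k(w)$. As $\OO/\fa_k$ injects into $R/\fa_k(v)$, we have $\vol_X(v)\geq\vol_{\CC^d}(w)$.

Set $h=v(\fm)=w(f_1)$ and $n=d-1$. Since $(\fa_k:f_1)=\fa_{k-h}$, we get
\[
\dim\OO/\fa_k=\dim\OO/\fa_{k-h}+\dim\OO/(\fa_k,f_1).
\]
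For $k>0$ we have $\lct(\fa_k)\leq a/k$. The threshold does not increase under restriction to the hyperplane $\{f_1=0\}$. So Theorem~\ref{thm:dFEM} gives
\[
\dim\OO/(\fa_k,f_1)\geq\frac{n^n}{n!}\cdot\frac{k^n}{a^n}.
\]
Summing over $k,k-h,k-2h,\dots$, we obtain
\[
\dim\OO/\fa_k\geq\frac{n^n}{h\,a^n}\cdot\frac{k^d}{d!}+o(k^d).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:complement}
Every divisorial valuation $v$ centered at $x$ satisfies $v(\fm)\leq N_d\,a_X(v)$.
\end{lemma}

\begin{proof}
The pair $(W,E)$ is plt, and $-(K_W+E)=-AE$ is ample over $X$. Let $B^+\geq E$ be given by Theorem~\ref{thm:Birkar} over a neighborhood of $x$, and let $B$ be its push-forward. Then $(X,B)$ is log canonical near $x$, with $E$ as a log canonical place. As $X$ is log terminal, $B$ passes through $x$. As $K_X$ is Cartier, $N_dB=\divi(f)$ near $x$ for some $f\in\fm$. Hence $v(\fm)\leq v(f)\leq N_d\,a_X(v)$.
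\end{proof}

The two lemmata combine to
\begin{equation}\label{eq:nash}
\nvol(v)\geq\frac1{N_d}\left(1+\frac{v(\fn)}{a_X(v)}\right)^{-(d-1)}.
\end{equation}
It remains to estimate the log canonical threshold of $\fn$.

\begin{lemma}\label{lem:lct}
Let $\fb\neq0$ be an ideal generated by homogeneous elements of degree at most $k$. Let $0<t\leq A/k$. If $(X^\circ,\fb^t)$ is log canonical, then so is $(X,\fb^t)$.
\end{lemma}

\begin{proof}
The pullback of $K_X$ to $W$ is $K_W+(1-A)E$. So it suffices to show that
\[
\bigl(U\times\CC,\ (1-A)\{u=0\},\ (\fb\,\OO_{U\times\CC})^t\bigr)
\]
has non-negative log discrepancies for each chart of $W$. A generator $f\in R_j$ of $\fb$ pulls back to $u^jf|_U$. Hence $\fb\,\OO_{U\times\CC}$ contains $u^k\cdot\fb|_U$. Since $1-A+tk\leq1$, the claim follows from the log canonicity of the product of $(U,(\fb|_U)^t)$ and $(\CC,\{0\})$.
\end{proof}

\begin{theorem}\label{thm:systole}
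Let $\lambda^\circ\in(0,\infty]$ be the log canonical threshold of $\fn$ on $X^\circ$. Then
\[
\nvol(\wt)\geq c_d\left(\frac Am\right)^{d-1}
\qquad\text{and}\qquad
\nvol(X)\geq c_d\,\min\left\{\frac Am,\lambda^\circ\right\}^{d-1}.
\]
\end{theorem}

\begin{proof}
Put $k=d^2\gamma^dm$. By Proposition~\ref{prop:generators}, the nonzero ideal $\fn$ is generated by homogeneous elements of degree at most $k-A$. Hence $A+\wt(\fn)\leq k$. The first inequality is now~\eqref{eq:nash} for $v=\wt$.

For the second one, let $t=\min\{A/k,\lambda^\circ\}\leq1$. By Lemma~\ref{lem:lct}, we have $v(\fn)\leq a_X(v)/t$ for every divisorial valuation $v$. So~\eqref{eq:nash} gives $\nvol(X)\geq N_d^{-1}(t/2)^{d-1}$.
\end{proof}

The upper bound in Theorem~\ref{introthm:systole} is elementary. Related estimates for Cartier indices appear in~\cite{Zhu23,XZ24}.

\begin{proof}[Proof of Theorem~\ref{introthm:systole}]
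As $X^\circ$ is smooth, $\lambda^\circ=\infty$. The lower bound follows from Theorem~\ref{thm:systole}.

For the upper bound, take a point $y\in X^\circ$ whose stabilizer $G$ has order $m$. Choose coordinates at $y$ on the smooth slice $U$ which are eigenfunctions for $G$. On the chart, consider the monomial valuation with weight $A$ on these coordinates and weight $1$ on $u$. It induces a valuation $v$ centered at a point of $E$, with
\[
a_X(v)=(d-1)A+A=dA.
\]
The group $G$ acts faithfully on $u$, so the invariant monomials have density $1/m$. Therefore $\vol_X(v)\leq\vol_W(v)=1/(mA^{d-1})$, and $\nvol(v)\leq d^dA/m$.
\end{proof}

\section{Betti numbers and the normalized volume}\label{sec:top}

It remains to compare $m/A$ with the topology of a resolution. In this section $X$ is isolated or has a crepant resolution. In the first case, let $Y\to X$ be an equivariant log resolution which is an isomorphism over $X^\circ$. In the second case, let $Y=\widetilde X$ and read~\eqref{eq:bst} as having only the term $J=\emptyset$.

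The action also lifts to $Y$ in the second case. Indeed, there are finitely many crepant divisors over $X$, so they are invariant. Moreover, each divisor class on $X$ has an invariant representative. So $Y$ is the Proj of an algebra of homogeneous fractional ideals.

Let $F\subset Y$ be the fibre over $x$. In both cases $E_J\subset F$ for $J\neq\emptyset$. Every orbit in $Y$ has a limit as $t\to0$, and it has a limit as $t\to\infty$ exactly when it lies in $F$.

Let $Q\subset Y$ be a smooth closed invariant subset, and let $y\in Q$ be a fixed point. The \emph{weights} of $Q$ at $y$ are the degrees of homogeneous local coordinates, and we write $s_Q(y)$ for their sum. For a constructible function $\varphi$, we put $\int\varphi\,d\beta=\sum_cc\cdot\beta(\varphi^{-1}(c))$.

\begin{lemma}\label{lem:weights}
With $\zeta$ running over all roots of unity, we have
\[
\int_{Q^{\CC^*}}s_Q\,d\beta=\sum_\zeta b\bigl((Q\setminus F)^\zeta/\CC^*\bigr).
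\]
\end{lemma}

\begin{proof}
Fix $\zeta$. For a component $Z$ of $Q^{\CC^*}$, let $n_+(Z,\zeta)$ and $n_-(Z,\zeta)$ be the numbers of positive and of negative weights $w$ of $Q$ along $Z$ with $\zeta^w=1$. The two Bia\l{}ynicki-Birula decompositions~\cite{BB73} of the smooth variety $Q^\zeta$ give
\[
e(Q^\zeta)=\sum_Ze(Z)(pq)^{n_+(Z,\zeta)},\qquad
e(Q^\zeta\cap F)=\sum_Ze(Z)(pq)^{n_-(Z,\zeta)}.
\]
Let $V_\zeta=(Q\setminus F)^\zeta/\CC^*$. It is projective and has quotient singularities. Stratifying by stabilizers, we see that the difference of the two polynomials above is $(pq-1)\,e(V_\zeta)$. Divide by $pq-1$ and set $p=q=-1$ to obtain
\[
b(V_\zeta)=\sum_Z\beta(Z)\bigl(n_+(Z,\zeta)-n_-(Z,\zeta)\bigr).
\]
Now sum over $\zeta$. A weight $w\neq0$ is counted $|w|$ times, with the sign of $w$.
\end{proof}

For compact $Q$ the right-hand side vanishes, and the lemma is a variant of Hattori's symmetry of weights~\cite{Hat84}. For isolated $X$, the identity in the next proposition is a form of the McKay correspondence~\cite{Yas06}. Compare also~\cite{MR23}, where Reeb orbits are matched with the cohomology of a crepant resolution by Floer theory.

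\begin{proposition}\label{prop:count}
We have
\[
A\cdot\bst(X)=\sum_\zeta b\bigl((Y\setminus F)^\zeta/\CC^*\bigr)\geq m.
\]
\end{proposition}

\begin{proof}
Let $y\in Y$ be a fixed point and $I=\{i\mid y\in E_i\}$. For $i\in I$, let $w_i$ be the degree of a homogeneous local equation of $E_i$. The form $\omega$ has divisor $\sum(a_i-1)E_i$ on $Y$, so
\[
A=s_Y(y)+\sum_{i\in I}(a_i-1)w_i.
\]
For $J\subset I$ we have $s_{E_J}(y)=s_Y(y)-\sum_{i\in J}w_i$. With $\rho=\prod_{i\in I}a_i^{-1}$, we also have
\[
\sum_{J\subset I}\kappa_J=\rho,\qquad \sum_{i\in J\subset I}\kappa_J=(1-a_i)\rho\quad\text{for each }i\in I.
\]
These equations give
\[
\sum_{J\subset I}\kappa_J\,s_{E_J}(y)=A\sum_{J\subset I}\kappa_J.
\]
We integrate over $Y^{\CC^*}$. The invariant $\beta$ takes the same value on $E_J$ and on its fixed locus, so
\[
\sum_J\kappa_J\int_{E_J^{\CC^*}}s_{E_J}\,d\beta=A\sum_J\kappa_J\,\beta(E_J)=A\cdot\bst(X).
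\]
By Lemma~\ref{lem:weights}, the terms on the left with $J\neq\emptyset$ vanish, and the term with $J=\emptyset$ is the sum in the statement.

For the inequality, let $y\in X^\circ$ have a stabilizer $G$ of order $m$. It suffices to show that every $\zeta\in G$ fixes a point of $Y$ over $y$. This is clear when $X$ is isolated.

In general, choose a $G$-equivariant resolution $\pi\colon Y'\to X$ which dominates $Y$, such that the reduced fibre $\Gamma$ over $y$ is a simple normal crossing divisor. For $i>0$ the map $H^i(\Gamma,\CC)\to H^i(\Gamma,\OO_\Gamma)$ is surjective by Hodge theory. It factors through the analytic stalk $(R^i\pi_*\OO_{Y'})_y$, which is zero because $X$ has rational singularities. Since $\Gamma$ is connected, the alternating trace of $\zeta$ on $H^*(\Gamma,\OO_\Gamma)$ equals $1$. By the Lefschetz formula of~\cite{BFQ79}, this trace would vanish if $\zeta$ had no fixed point on $\Gamma$. So there is a fixed point, and we take its image in $Y$.
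\end{proof}

Before proving the main theorems, we give the examples which show that they are sharp.

\begin{example}\label{ex:sharp}
For $k\geq1$, consider the isolated singularity
\[
X_k=\{t^{dk}+z_1^d+\dots+z_d^d=0\}\subset\CC^{d+1},
\]
graded by $\deg t=1$ and $\deg z_i=k$. Here $A=1$ and $m=k$. The Hilbert series gives $\vol(\wt)=dk/k^d$. Hence
\[
\nvol(X_k)\leq\frac d{k^{d-1}}.
\]
The multiplicity of $X_k$ is $d$, so the blow-up of the origin is crepant. It is smooth for $k=1$. For $k\geq2$ it has a single singular point, which is isomorphic to $X_{k-1}$. Thus $k$ blow-ups produce a crepant resolution $\widetilde X_k$.

Let $V_n$ be the Fermat hypersurface of degree $d$ and dimension $n$. Each of the first $k-1$ blow-ups replaces a point with the projective cone over $V_{d-2}$. The last one replaces a point with $V_{d-1}$. Therefore
\[
b(\widetilde X_k)=b(V_{d-1})+(k-1)\,b(V_{d-2}),
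\]
and the same formula holds for $\chi$. So the exponent $d-1$ is optimal in Theorems~\ref{introthm:crepant}, \ref{introthm:stringy}, and~\ref{introthm:systole}. For $d=3$ the curve $V_1$ is elliptic, and $\chi(\widetilde X_k)=9$ for all $k$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{introthm:crepant}]
Write $b=b(\widetilde X)$. By Proposition~\ref{prop:count} and~\eqref{eq:bst-crepant}, every grading of $R$ satisfies $A/m\geq1/b$. If $X$ is isolated, we conclude by Theorem~\ref{introthm:systole}. If $X$ is K-semistable, we conclude by~\eqref{eq:kss} and the first inequality of Theorem~\ref{thm:systole}.

Let $d=3$. By the second inequality of Theorem~\ref{thm:systole}, it is enough to bound $\lambda^\circ$ from below by a constant multiple of $1/b$. At a singular point of $X^\circ$, the slice $U$ has a Du Val singularity. Let $r$ be the number of vertices of its Dynkin diagram. Over $U\times\CC^*$, the resolution $\widetilde X$ is the product of $\CC^*$ with the minimal resolution of $U$. The symmetries of a Dynkin diagram have orbits of size at most $3$, so $\widetilde X$ has at least $r/3$ exceptional divisors. By the negativity lemma, their classes in $H^2(\widetilde X,\QQ)$ are linearly independent. Hence $r\leq3b$.

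The restriction $\fn|_U$ is the Jacobian ideal of the Du Val singularity, which has colength $r$. So it contains the $r$-th power of the maximal ideal. Lemma~\ref{lem:complement}, applied to the Du Val singularity, shows that its log canonical threshold is at least $1/(N_2r)$. Thus $\lambda^\circ\geq1/(3N_2b)$.

The last assertion of the theorem is Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:symplectic}]
The cone $X$ is Gorenstein and log terminal, and it is K-semistable by~\cite[Theorem 1.2]{XZ26}. A symplectic resolution is crepant, and its fibres have no odd cohomology~\cite{Kal06}. Hence $b(\widetilde X)=\chi(\widetilde X)$, and Theorem~\ref{introthm:crepant} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:stringy}]
Proposition~\ref{prop:count} gives $\bst(X)\geq m/A>0$. So the lower bound follows from Theorem~\ref{introthm:systole}.

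Assume that $X$ is K-semistable, and put $\nu=\nvol(X)\leq d^d$. By~\eqref{eq:kss}, we may choose a grading with $\nvol(\wt)\leq2\nu$. Let $k=d\gamma^dm$. By Theorem~\ref{introthm:systole}, we have $k/A\leq C_d/\nu$.

Embed $X\subset\CC^n$ by a minimal set of homogeneous generators, and let $\delta$ be the degree of the image. The generators have degree at most $k$, by Proposition~\ref{prop:generators}. So a polynomial of degree at most $j$ restricts to an element of $R_0\oplus\dots\oplus R_{jk}$. Comparing Hilbert functions, we get
\[
\delta\leq k^d\vol_X(\wt)\leq2\nu\,(k/A)^d\leq C_d\,\nu^{1-d}.
\]
As $X$ lies in no affine hyperplane, $n\leq\delta+d$.

If $\zeta$ fixes a point of $X^\circ$, then its order divides the degree of a generator. So there are at most $nk$ such $\zeta$. Each $X^\zeta$ is a linear section of $X$. By B\'ezout's theorem, the degrees of its components add up to at most $\delta$. A general linear map to $\CC^{2d+1}$ sends $X^\zeta$ homeomorphically onto a closed algebraic set, which is then cut out by polynomials of degree at most $\delta$. We remove the origin by adding a real variable $s$ and the equation $s|z|^2=1$. This presents $(X^\circ)^\zeta$ as the zero set in $\RR^{4d+3}$ of polynomials of degree at most $\max\{\delta,3\}$. Milnor's bound~\cite{Mil64} yields
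\[
b\bigl((X^\circ)^\zeta\bigr)\leq(2\max\{\delta,3\})^{4d+3}.
\]
By the Gysin sequence with rational coefficients, $b((X^\circ)^\zeta/\CC^*)\leq d\cdot b((X^\circ)^\zeta)$. Now Proposition~\ref{prop:count} gives
\[
\bst(X)\leq C_d\,\frac{nk}A\,\delta^{4d+3}\leq C_d\,\nu^{-1-(d-1)(4d+4)}\leq C_d\,\nu^{-4d^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:SE}]
The cone $X$ over $M$ is isolated, log terminal, and K-semistable, and it is Gorenstein because $M$ is simply connected. Moreover,
\[
\vol(M)=d^{-d}\vol(S^{2d-1})\cdot\nvol(X);
\]
see~\cite{CS18,LX18,LLX20}. So the second pair of inequalities is Theorem~\ref{introthm:stringy}.

Let $\xi$ be the Reeb vector, so that $a_X(\wt_\xi)=d$. Let $T$ be the algebraic torus that it generates. The closed Reeb orbits correspond to the one-dimensional $T$-orbits in $X^\circ$. Such an orbit has the form $T/\ker\theta$ for a character $\theta$ which is positive on the Reeb cone, and only finitely many $\theta$ occur. Hence
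\[
\ell(M)=\frac{2\pi}{\max_\theta\langle\theta,\xi\rangle}.
\]
Consider the grading given by a primitive integral Reeb vector $\xi'$ of $T$. If a finite subgroup of $T$ has a fixed point in $X^\circ$, then by Borel's fixed point theorem it fixes a one-dimensional $T$-orbit. So $m=\max_\theta\langle\theta,\xi'\rangle$ for this grading. As the ray through $\xi'$ tends to the ray through $\xi$, the ratio $A/m$ therefore tends to $d\,\ell(M)/2\pi$. The first pair of inequalities follows from Theorem~\ref{introthm:systole}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS95}
U.~Angehrn and Y.-T. Siu.
Effective freeness and point separation for adjoint bundles.
{\em Invent. Math.}, 122:291--308, 1995.

\bibitem{Bat98}
V.~V. Batyrev.
Stringy Hodge numbers of varieties with Gorenstein canonical singularities.
In {\em Integrable systems and algebraic geometry}, pages 1--32. World Scientific, 1998.

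\bibitem{BFQ79}
P.~Baum, W.~Fulton, and G.~Quart.
Lefschetz-Riemann-Roch for singular varieties.
{\em Acta Math.}, 143:193--211, 1979.

\bibitem{BB73}
A.~Bia\l{}ynicki-Birula.
Some theorems on actions of algebraic groups.
{\em Ann. of Math.}, 98:480--497, 1973.

\bibitem{Bir19}
C.~Birkar.
Anti-pluricanonical systems on Fano varieties.
{\em Ann. of Math.}, 190:345--463, 2019.

\bibitem{CLXX26}
S.~Chen, Y.~Li, D.~Xi, and Z.-F. Xu.
The Mahler conjecture in three dimensions, 2026, arXiv:2605.09334.

\bibitem{CS18}
T.~C. Collins and G.~Sz\'ekelyhidi.
K-semistability for irregular Sasakian manifolds.
{\em J. Differential Geom.}, 109:81--109, 2018.

\bibitem{dFEM04}
T.~de~Fernex, L.~Ein, and M.~Musta\c{t}\u{a}.
Multiplicities and log canonical threshold.
{\em J. Algebraic Geom.}, 13:603--615, 2004.

\bibitem{dFM15}
T.~de~Fernex and M.~Musta\c{t}\u{a}.
The volume of a set of arcs on a variety, 2015, arXiv:1506.06424.

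\bibitem{Hat84}
A.~Hattori.
$S^1$-actions on unitary manifolds and quasi-ample line bundles.
{\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 31:433--486, 1984.

\bibitem{HSY18}
Y.-H. He, R.-K. Seong, and S.-T. Yau.
Calabi-Yau volumes and reflexive polytopes.
{\em Commun. Math. Phys.}, 361:155--204, 2018.

\bibitem{Kal06}
D.~Kaledin.
Symplectic singularities from the Poisson point of view.
{\em J. Reine Angew. Math.}, 600:135--156, 2006.

\bibitem{Kol97}
J.~Koll\'ar.
Singularities of pairs.
In {\em Algebraic geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 1, pages 221--287. Amer. Math. Soc., 1997.

\bibitem{Kol04}
J.~Koll\'ar.
Seifert $G_m$-bundles, 2004, arXiv:math/0404386.

\bibitem{Li18}
C.~Li.
Minimizing normalized volumes of valuations.
{\em Math. Z.}, 289:491--513, 2018.

\bibitem{LLX20}
C.~Li, Y.~Liu, and C.~Xu.
A guided tour to normalized volume.
In {\em Geometric analysis}, pages 167--219. Birkh\"auser, 2020.

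\bibitem{LX18}
C.~Li and C.~Xu.
Stability of valuations: higher rational rank.
{\em Peking Math. J.}, 1:1--79, 2018.

\bibitem{LX20}
C.~Li and C.~Xu.
Stability of valuations and Koll\'ar components.
{\em J. Eur. Math. Soc.}, 22:2573--2627, 2020.

\bibitem{LT81}
J.~Lipman and B.~Teissier.
Pseudo-rational local rings and a theorem of Brian\c{c}on-Skoda about integral closures of ideals.
{\em Michigan Math. J.}, 28:97--116, 1981.

\bibitem{MR23}
M.~McLean and A.~F. Ritter.
The McKay correspondence for isolated singularities via Floer theory.
{\em J. Differential Geom.}, 124:113--168, 2023.

\bibitem{Mil64}
J.~Milnor.
On the Betti numbers of real varieties.
{\em Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{MS21}
J.~Moraga and H.~S\"u{\ss}.
Bounding toric singularities with normalized volume, 2021, arXiv preprint.

\bibitem{OAI26a}
OpenAI.
The ordinary-double-point gap in every dimension, 2026.
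Preprint, \url{https://github.com/openai/math}.

\bibitem{OAI26b}
OpenAI.
The Mahler conjecture for general convex bodies, 2026.
Preprint, \url{https://github.com/openai/math}.

\bibitem{VZB22}
J.~Voight and D.~Zureick-Brown.
The canonical ring of a stacky curve.
{\em Mem. Amer. Math. Soc.}, 277, 2022.

\bibitem{XZ24}
C.~Xu and Z.~Zhuang.
Boundedness of log Fano cone singularities and discreteness of local volumes, 2024, arXiv preprint.

\bibitem{XZ26}
C.~Xu and Z.~Zhuang.
Stable degeneration, non-degenerate forms, and Kaledin's conjecture. With an appendix by H.~Guenancia, 2026, arXiv:2606.02401.

\bibitem{Yas06}
T.~Yasuda.
Motivic integration over Deligne-Mumford stacks.
{\em Adv. Math.}, 207:707--761, 2006.

\bibitem{Zhu23}
Z.~Zhuang.
On boundedness of singularities and minimal log discrepancies of Koll\'ar components, II, 2023, arXiv:2302.03841.

\end{thebibliography}

\end{document}
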